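# A linear-algebra proof of the Lim–Wang theorem on rank varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the natural simple module of $\mathfrak S_{kp}$ in odd characteristic $p$. Lim and Wang determined the rank variety of $\Lambda^{p-1}D$ on the subgroup generated by $k$ disjoint $p$-cycles when $k\not\equiv1\pmod p$, and Wang later removed this restriction. We give a short proof for every $k\ge2$ that uses only linear algebra and Newton's identities. The same argument determines the rank variety of every exterior power of $D$.

## 1. Statement and previous work

Let $\mathbb F$ be an algebraically closed field of characteristic $p>0$, and let $k\ge2$. All vector spaces are finite-dimensional.

Let $M=\mathbb F^{kp}$ be the natural permutation module of $\mathfrak S_{kp}$. Let $\varepsilon:M\to\mathbb F$ be the sum of the coordinates, and let $v=(1,\dots,1)$. Put
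$$S=\ker\varepsilon,\qquad D=S/\mathbb Fv,\qquad D(r)=\Lambda^rD .$$
Thus $D=D^{(kp-1,1)}$. For odd $p$, the module $D(p-1)$ is the simple module $D^{(kp-p+1,1^{p-1})}$ (see [LW, §2.2]). We do not use this labelling.

Let $E=\langle g_1,\dots,g_k\rangle$, where $g_i$ is the $p$-cycle $((i-1)p+1,\dots,ip)$. For $\alpha\in\mathbb F^k$ define elements of $\mathbb FE$ by
$$X_i=g_i-1,\qquad X_\alpha=\sum_i\alpha_iX_i .$$
Call a linear operator $x$ with $x^p=0$ *free* if all its Jordan blocks have size $p$. Carlson's rank variety [C] of a nonzero $\mathbb FE$-module $W$ is
$$V_E^\#(W)=\{\alpha\in\mathbb F^k: X_\alpha\text{ is not free on }W\}.$$
Finally, let $V(p_k)\subseteq\mathbb F^k$ be the zero set of
$$p_k=\sum_{i=1}^k\ \prod_{j\ne i}x_j^{\,p-1}.$$

**Theorem.** *Let $k\ge2$ and $1\le r\le kp-2$.*

1. *If $r\equiv-1\pmod p$, then $V_E^\#(D(r))=V(p_k)$. In particular, $V_E^\#(D(p-1))=V(p_k)$.*
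2. *If $r\not\equiv-1\pmod p$, then $V_E^\#(D(r))=\mathbb F^k$.*

### Previous results

The main theorem of Lim and Wang [LW, Theorem 5.3] is the case where $r=p-1$, $p$ is odd and $k\not\equiv1\pmod p$. They deduce the case $r=kp-p-1$ by tensoring with the sign representation. They attribute the case $p=2$, $r=1$ to Jiang.

Their proof starts by constructing a special basis of $D$ and computing the ranks of powers of the matrix of $X_\alpha$. The inclusion $V_E^\#(D(p-1))\subseteq V(p_k)$ then uses:

- the Friedlander–Pevtsova–Suslin theory of maximal Jordan types;
- a result from [B] on maximal Jordan types and Schur functors;
- Kleshchev's modular branching rule;
- Wildon's theorem on vertices of hook Specht modules.

Equality follows from the irreducibility of $p_k$ and Carlson's divisibility theorem for dimensions, with a separate argument for $k=2$.

Wang [W] proved the case $r=p-1$ for odd $p$ and every $k\ge2$. This is the strongest earlier result I know of. Its proof builds on [LW], adding an analysis of hook Specht modules and of Littlewood–Richardson sequences.

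### What is new

The proof below uses none of these results. It decides freeness directly at each point $\alpha$, so it gives both inclusions together, with no distinction between values of $k$. There are three steps.

1. Newton's identities replace $X_\alpha$ on $\Lambda^rD$ by the derivation induced by $T=\sum_i\alpha_i\log g_i$.
2. The Jordan form of $T$ on $D$ is read off from the permutation module. The polynomial $p_k$ arises from the coordinate sum of one vector.
3. If $p_k(\alpha)=0$, then $D$ has a $T$-stable direct summand of dimension $p-1$, whose top exterior power is a Jordan block of size one. Otherwise the non-free part of $D$ has dimension $p-2$, which is too small to produce a non-free block in $\Lambda^{p-1}D$.

The argument works for all $r$ with a few extra lines. Lim and Wang conjectured in [LW, §1] that $D(r)$ has an "interesting" variety whenever $r\equiv-1\pmod p$. Part 1 confirms this and identifies the variety. To my knowledge, part 1 is new for $p-1<r<kp-p-1$.

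## 2. Replacing the group action by a derivation

The first lemma is the standard fact behind the independence of rank varieties from the choice of generators; see [C] and [FP, §2]. We include a proof to keep the paper self-contained.

**Lemma 1.** *Let $x,b,c$ be commuting operators on a vector space $V$ with $x^p=b^p=c^p=0$. Then $x$ is free if and only if $y=x+bc$ is free.*

*Proof.* Note that $y^p=0$. For $u\in\{x,y\}$ put
$$H_u=\ker u^{p-1}/uV,\qquad A_u=\begin{pmatrix}u&b\\0&u^{p-1}\end{pmatrix}\in\operatorname{End}(V\oplus V).$$
The operator $u$ is free exactly when $H_u=0$. Since $b$ acts nilpotently on $H_u$, this is equivalent to $\ker(b|H_u)=0$.

Project $\ker A_u$ to the second coordinate. The kernel of this projection is $\ker u\oplus0$, and its image is the preimage of $\ker(b|H_u)$ in $\ker u^{p-1}$. Hence
$$\dim\ker A_u=\dim V+\dim\ker(b|H_u).$$
So it suffices to show that $A_x$ and $A_y$ have the same rank.

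Put $q=\sum_{i=0}^{p-2}x^iy^{p-2-i}$. Then $x^{p-1}+qbc=y^{p-1}$. In characteristic $p$ we also have $x^{p-1}+qy=(y-x)^{p-1}=(bc)^{p-1}$. As $c^p=0$, these identities give
$$\begin{pmatrix}1&0\\cq&1\end{pmatrix}A_x\begin{pmatrix}1&0\\c&1\end{pmatrix}=A_y.\qquad\square$$

For an operator $A$ on $D$, let $\delta(A)$ be the induced derivation on $\Lambda^rD$:
$$\delta(A)(w_1\wedge\dots\wedge w_r)=\sum_{\ell=1}^r w_1\wedge\dots\wedge Aw_\ell\wedge\dots\wedge w_r .$$
The map $\delta$ is linear and preserves commutators. If $A$ preserves both summands of $D=F\oplus U$, then $\delta(A)$ preserves every summand of
$$\Lambda^rD=\bigoplus_{i=0}^r\Lambda^iF\otimes\Lambda^{r-i}U.\tag{1}$$

We cannot argue in this way with $X_\alpha$ itself, because $1+X_\alpha$ is usually not a group element and need not act diagonally on $\Lambda^rD$. The next lemma removes this difficulty. It is a version, for exterior powers, of the familiar passage between the group and Lie coproducts on $\mathbb FE$ (see [B]).

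Fix $\alpha\in\mathbb F^k$ and define, using truncated logarithms,
$$L_i=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}X_i^j,\qquad T=\sum_i\alpha_iL_i .$$
We regard $T$ as an operator on $M$, $S$ and $D$. It satisfies $T^p=0$.

**Lemma 2.** *We have $\delta(T)^p=0$, and $X_\alpha$ is free on $\Lambda^rD$ if and only if $\delta(T)$ is free.*

*Proof.* Let $x_{i\ell}$ be the operator on $D^{\otimes r}$ that applies $X_i$ to the $\ell$-th factor. These operators commute, and their $p$-th powers vanish.

Consider the polynomials in the $x_{i\ell}$ that have no constant term and are invariant under permutations of the index $\ell$. They commute with the permutations of the tensor factors. They therefore act on $\Lambda^rD$, which is the quotient of $D^{\otimes r}$ by the sum of the fixed spaces of the transpositions. Let $I$ be the resulting commutative, non-unital algebra of operators on $\Lambda^rD$. Since the $p$-th power map is additive, every element of $I$ has $p$-th power zero.

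Fix $i$. For $j\ge1$, let $e_j,s_j\in I$ be given by the $j$-th elementary symmetric polynomial and the $j$-th power sum in $x_{i1},\dots,x_{ir}$. Then $s_j=\delta(X_i^j)$, and $g_i$ acts on $\Lambda^rD$ as
$$\prod_\ell(1+x_{i\ell})=1+e_1+e_2+\cdots .$$

We have $e_j=0$ for $j\ge p$. This is immediate when $r\le p-1$. In general, the image of $e_j$ is spanned by wedge products with $j$ factors in $X_iD$, and $\dim X_iD\le\dim X_iM=p-1$.

Newton's identities
$$je_j=(-1)^{j-1}s_j+\sum_{h=1}^{j-1}(-1)^{h-1}e_{j-h}s_h$$
now give, as operators on $\Lambda^rD$,
$$g_i-1=\sum_{j=1}^{p-1}e_j\equiv\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}s_j=\delta(L_i)\pmod{I^2}.$$
Multiply by $\alpha_i$ and sum over $i$. The elements $X_\alpha$ and $\delta(T)$ of $I$ then differ by a finite sum of products $bc$ with $b,c\in I$. Apply Lemma 1 to these products one at a time. $\square$

## 3. The Jordan form of $T$ on $D$

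Let $R=\mathbb F[t]/(t^p)$ act on $M$, $S$ and $D$, with $t$ acting as $T$. Write $J_n=R/t^nR$ for $0\le n\le p$, and $J_n^m$ for a direct sum of $m$ copies of $J_n$.

**Lemma 3.** *Let $z$ be the number of zero coordinates of $\alpha$. As an $R$-module,*
$$D\cong\begin{cases}
J_{p-2}\oplus J_p^{k-1}&\text{if }z=0\text{ and }p_k(\alpha)\ne0,\\[2pt]
J_{p-1}^{2}\oplus J_p^{k-2}&\text{if }z=0\text{ and }p_k(\alpha)=0,\\[2pt]
J_1^{zp-2}\oplus J_p^{k-z}&\text{if }z\ge1.
\end{cases}$$

For $X_\alpha$ in place of $T$, the first two cases were obtained by matrix calculations in [LW, §4] and [W, §4].

*Proof.* Write $M=M_1\oplus\dots\oplus M_k$, where $M_i$ is spanned by the $p$ standard basis vectors moved by $g_i$. Let $m_i$ be one of these vectors and let $v_i$ be their sum, so that $v=\sum_i v_i$.

On $M_i$ the operator $T$ acts as $\alpha_iL_i$. Since $L_i^{p-1}=X_i^{p-1}=1+g_i+\dots+g_i^{p-1}$, we have
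$$t^{p-1}m_i=\alpha_i^{p-1}v_i.\tag{2}$$
Thus $M_i=Rm_i\cong R$ if $\alpha_i\ne0$, and $tM_i=0$ if $\alpha_i=0$. Note also that $tM\subseteq S$.

*Suppose $z=0$.* Put $w=\sum_i\alpha_i^{1-p}m_i\neq 0$. Then
$$v=t^{p-1}w,\qquad \varepsilon(w)=\sum_i\alpha_i^{1-p}=\frac{p_k(\alpha)}{(\alpha_1\cdots\alpha_k)^{p-1}} .$$
Choose a basis $w_1,\dots,w_k$ of the $\mathbb F$-span of $m_1,\dots,m_k$ with $w_2,\dots,w_k\in\ker\varepsilon$. We can take $w_1=w$ if $p_k(\alpha)\ne0$, and $w_2=w$ if $p_k(\alpha)=0$. The $w_i$ form an $R$-basis of $M$, and
$$S=tRw_1\oplus Rw_2\oplus\dots\oplus Rw_k,$$
because the right side lies in $S$ and has codimension one in $M$. Factoring out $\mathbb Fv=t^{p-1}Rw$ shortens the first block by one if $w=w_1$, and the second block by one if $w=w_2$. This gives the first two cases.

*Suppose $z\ge1$.* Renumber so that $\alpha_1=\dots=\alpha_z=0$, and put
$$Z=M_1\oplus\dots\oplus M_z,\qquad F=\sum_{i>z}R(m_i-m_1)\subseteq S .$$
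The displayed generators of $F$ map to an $R$-basis of $M/Z$. Hence $F\cong J_p^{k-z}$ and $M=Z\oplus F$, so $S=(Z\cap S)\oplus F$.

Choose a vector space complement $Z'$ to the line $\mathbb F(v_1+\dots+v_z)$ in $Z\cap S$. By (2), $v_i\in F$ for $i>z$, and therefore $S=\mathbb Fv\oplus Z'\oplus F$. Since $tZ'=0$ and $\dim Z'=zp-2$, this gives the third case. $\square$

Clearly $p_k(\alpha)\ne0$ when $z=1$, and $p_k(\alpha)=0$ when $z\ge2$. In the latter case we can group the blocks $J_1$ according to $zp-2=2(p-1)+(z-2)p$. Lemma 3 therefore gives the following dichotomy for the $R$-module $D$.

**(A)** If $p_k(\alpha)=0$, then $D$ is a direct sum of two submodules of dimension $p-1$ and $k-2$ submodules of dimension $p$.

**(B)** If $p_k(\alpha)\ne0$, then $D=F\oplus U$ with $F\cong R^{k-1}$ and $\dim U=p-2$.

## 4. Proof of the theorem

By Lemma 2, we have to decide when $\delta(T)$ is free on $\Lambda^rD$.

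**Part 1.** Write $r=ap+p-1$, where $0\le a\le k-2$.

Suppose $p_k(\alpha)=0$. By (A), the $R$-module $D$ has a direct summand $U$ of dimension exactly $r$. By (1), the line $\Lambda^rU$ is a Jordan block of $\delta(T)$ of size one. So $\delta(T)$ is not free.

Suppose $p_k(\alpha)\ne0$, and write $D=F\oplus U$ as in (B). We show that $\delta(T)$ is free on each nonzero summand $N=\Lambda^iF\otimes\Lambda^{r-i}U$ of (1). (This decomposition is also used, for the generic Jordan type, in [LW, Lemma 5.1].) Since $0\le r-i\le p-2$ and $r\equiv-1\pmod p$, we have $p\nmid i$.

Differentiation $d/dt$ is well defined on $R$ in characteristic $p$. Let $\partial$ be the operator on $D$ that acts as $d/dt$ on each copy of $R$ in $F$, and as zero on $U$. Then $[\partial,T]$ is the projection onto $F$ along $U$. Both $\delta(\partial)$ and $\delta(T)$ preserve $N$, and on $N$ we get
$$[\delta(\partial),\delta(T)]=\delta([\partial,T])=i\cdot\mathrm{id}_N.$$
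Decompose $N$ into Jordan blocks for $\delta(T)$, and let $\pi$ be the projection onto one block $B$ along the others. As $\pi$ commutes with $\delta(T)$,
$$i\dim B=\operatorname{tr}\bigl(\pi[\delta(\partial),\delta(T)]\bigr)=\operatorname{tr}\,[\pi\delta(\partial),\delta(T)]=0\quad\text{in }\mathbb F.$$
Hence $p$ divides $\dim B$. Since $\delta(T)^p=0$, we have $\dim B=p$. So $\delta(T)$ is free.

This proves part 1, and with it the theorems of Lim–Wang and Wang.

**Part 2.** Write $r=ap+b$, where $0\le b\le p-2$ and $0\le a\le k-1$.

If $p_k(\alpha)\ne0$, take $D=F\oplus U$ as in (B), and choose a direct summand $F'\cong R^a$ of $F$. Then $\Lambda^{ap}F'\otimes\Lambda^bU$ is a direct summand of $\Lambda^rD$ for the action of $\delta(T)$. Its dimension $\binom{p-2}{b}$ is prime to $p$, so $\delta(T)$ is not free.

Thus $V_E^\#(D(r))$ contains the Zariski-dense set where $p_k\ne0$. It is also closed, being defined by the condition that $X_\alpha^{p-1}$ has rank less than $(\dim D(r))/p$ on $D(r)$. Hence it equals $\mathbb F^k$. $\square$

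## 5. Complexity

As in [LW], the rank variety determines the complexity. Only this corollary relies on outside results.

**Corollary.** *Let $p$ be odd, $k\ge2$ and $1\le r\le kp-2$. The $\mathbb F\mathfrak S_{kp}$-module $D(r)$ has complexity $k-1$ if $r\equiv-1\pmod p$, and complexity $k$ otherwise.*

*Proof.* By [AE] and [C], the complexity of a module is the largest dimension of its rank varieties over elementary abelian $p$-subgroups. For odd $p$, every such subgroup of $\mathfrak S_{kp}$ is conjugate to $E$ or has rank at most $k-1$. The result follows from the theorem, because the hypersurface $V(p_k)$ has dimension $k-1$. $\square$
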